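\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\def\section#1{\quad\textit{#1}.---}
\def\lab#1{\smallskip\noindent\textbf{#1.}\ }
\def\vol{{\rm vol}}
\def\D{\mathcal D}
\def\M{\mathcal M}
\def\T{\mathcal T}

\title{Shocks and the lifetime of observers in the interior of Kerr black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the interior of a black hole settling down to Kerr effectively ends at the inner horizon. Any observer, accelerated or not, who arrives there at advanced time $v$ has an exponentially short proper time left in the globally hyperbolic spacetime. No symmetry is assumed, infalling radiation is allowed, and the deep interior need only obey the strong energy condition. Wherever outgoing radiation persists it forms a shock, with gradients of order $e^{\kappa v}$ and curvature at least of order $e^{2\kappa v}$. The longest remaining lifetime and the remaining four-volume then scale exactly as $e^{-\kappa v/2}$ and $e^{-2\kappa v}$. We also prove that scalar pulses of any amplitude produce such shocks in the full Einstein-scalar system.
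\end{abstract}

\maketitle

\section{Introduction}A black hole left to itself forgets how it was made. Perturbations outside the event horizon fall in or escape, and those between the event and inner horizons drift toward the inner horizon. Both regions therefore approach the Kerr geometry at late advanced time $v$. The region beyond the inner horizon is different. It depends on the whole history of the collapse, and for rotating black holes no general description of it is known. One can still ask how much of it is available to an observer who falls in late.

This question has been studied mainly for charged spherical black holes. Marolf and Ori \cite{MO} found that outgoing radiation piles up into an effective shock, which a freely falling observer crosses in a proper time of order $e^{-\kappa v}$. Here $\kappa$ is the surface gravity of the inner horizon. They also argued heuristically that, for general late observers, the interior is the stationary geometry cut off at the inner horizon. Simulations confirm the shock \cite{EO}. Simulations and a late-time expansion further indicate that every timelike curve behind it ends after an exponentially short time \cite{CNC,C20}.

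For rotating black holes, Chesler, Curiel and Narayan \cite{CCN} evolved scalar pulses inside Kerr at three values of the spin, without infalling radiation. They found shocks with gradients growing like $e^{\kappa v}$ and curvature growing like $e^{2\kappa v}$, and reproduced these rates with a derivative expansion. Linear shocks were later computed in \cite{BK}, and the expansion was extended to infalling radiation in \cite{C19}. On the rigorous side, Dafermos and Luk \cite{DL} proved that a perturbed Kerr interior retains a piece of Cauchy horizon with continuous metric. Luk and Sbierski \cite{LS} and Gurriaran \cite{G26} proved that this piece is singular under lower bounds of Price type. These three theorems stop at an early outgoing null surface. The classical singularity theorems \cite{HE} do not control what happens beyond it. Penrose's theorem gives no bound on proper time, and Hawking's requires a contracting slice that runs through the unknown region.

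Here we prove the late-time picture of Marolf and Ori for rotating black holes, without solving the field equations in the deep interior. The idea is that the longest geodesics to a distant future event cannot converge quickly. They must nevertheless pass through the region near Kerr, where area is lost. Counting them there bounds the distance to that event. The bound holds for every subextremal rotating black hole, with or without infalling radiation, and requires no genericity assumption. When a shock is present we obtain the exact exponents. Finally, we show that data of the kind used in \cite{CCN} always produce a shock.

\section{Setup}Let $(\M,g)$ be a smooth, globally hyperbolic spacetime obeying the strong energy condition, $R_{\mu\nu}X^\mu X^\nu\ge0$ for timelike $X$. We suppose that $\M$ contains an open region
\begin{equation}
\D=\{u<u_f,\ \ y\equiv u+v>y_0\}\times S^2
\end{equation}
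in which
\begin{equation}
\label{metric}
ds^2=-2N\,du\,dv+\gamma_{ab}(dx^a-F^adv)(dx^b-F^bdv).
\end{equation}
In $\D$ we impose $R_{\mu\nu}=8\pi\partial_\mu\Psi\partial_\nu\Psi$ and $\Box\Psi=0$, with the vacuum case $\Psi=0$ allowed. Both $u$ and $v$ increase toward the future. Infalling light rays are tangent to $\partial_u$ and outgoing ones to $D_+=\partial_v+F^a\partial_a$. The spheres $S_{u,v}$ have area element $r^2d^2x$. As in \cite{CCN}, a prime denotes $\partial_\lambda$, where $d\lambda=-N\,du$ defines an affine parameter on the infalling rays.

For $0<|a|<M$, the region between the Kerr horizons has the form (\ref{metric}) in the coordinates of Pretorius and Israel \cite{PI} (see also Appendix A of \cite{DL}). We set $M=1$ and mark Kerr quantities with a bar. They depend only on $y$ and the polar angle, and $\bar F$ points along the axial Killing field. The inner horizon is at $y=\infty$, with
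\begin{equation}
\kappa=\frac{r_+-r_-}{2(r_-^2+a^2)},\qquad r_\pm=1\pm\sqrt{1-a^2}.
\end{equation}
As $y\to\infty$, the quantities $e^{\kappa y}\bar N$, $\bar\gamma$ and $\bar F$ converge smoothly to a positive function $n$, a metric on the sphere and a rigid rotation. The infalling cones arrive from infinity converging and free of caustics \cite{PI}. Hence $\bar r$ strictly decreases with $y$, by Raychaudhuri's equation.

We make three assumptions.

(A) \emph{The early part of $\D$ is close to Kerr.} For some $u_1<u_f$ and all $u\le u_1$,
\begin{gather}
|\log(N/\bar N)|+|\gamma-\bar\gamma|+|F-\bar F|\le\epsilon,\nonumber\\
\int_v^{v+1}\!\sup_x|\nabla(F-\bar F)|\,dv\le\epsilon,\qquad|\partial_uF|\le CN.
\end{gather}
Here $\epsilon$ is a small constant, fixed below in terms of $a$ and $y_0$.

(B) \emph{The metric is continuous at $v=\infty$.} Let $V=-e^{-\kappa v}/\kappa$. There are corotating angles $\tilde x(v,x)$ such that, in the coordinates $(u,V,\tilde x)$, the metric extends continuously and nondegenerately to $V=0$.

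(C) \emph{The surface $v=\infty$ lies outside $\M$.} For each $q\in\M$, the function $v$ is bounded on $J^-(q)\cap\D$.

Assumption (C) is automatic inside a black hole settling down to Kerr. A point of $\D$ at time $v$ has in its past a point of the event horizon at time $v-O(1)$. If (C) failed, then for a fixed section $S$ of the horizon, the compact set $J^+(S)\cap J^-(q)$ would contain arbitrarily long initial segments of horizon generators. It would then contain a future-complete generator, which strong causality forbids.

Two classes of solutions satisfy (A) and (B). The first has infalling radiation. Dafermos and Luk consider vacuum data just inside the event horizon that are close to Kerr and approach it at an inverse-power rate. They prove that the development contains a region $\D$ satisfying (B) \cite{DL}. The estimates in their Theorem 4.24 give (A) by Sobolev embedding on the spheres, with $\epsilon$ controlled by the size of the data. (The ratio $\partial_uF/N$ is a multiple of the torsion.) The spacetimes of \cite{LS,G26} belong to this class.

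The second class is that of \cite{CCN}. The solution is exactly Kerr for $u\le u_0$, and on the cone $v=0$ we prescribe
\begin{equation}
\label{pulse}
\Psi=\beta(u)A(u,x).
\end{equation}
Here $\beta$ is smooth, vanishes for $u\le u_0$, and is positive and nondecreasing just beyond $u_0$. The function $A$ is smooth and has no zeros at $u=u_0$. The conformal angular metric on $v=0$ may be any smooth continuation of the Kerr one, and $r$ is fixed by Raychaudhuri's equation. No smallness is required. A Gaussian with the angular dependence used in \cite{CCN}, cut off smoothly in its tail, is an example.

In both cases $\M$ may be \emph{any} globally hyperbolic extension obeying the strong energy condition. The positive constants $C$ and $c$ below depend only on the solution in $\D$. We write $f_1\asymp f_2$ when $cf_2\le f_1\le Cf_2$.

Our main tool is the Lorentzian distance. Fix $q\in\M$ and let $\tau(z)$ be the longest proper time from $z$ to $q$, with $\tau=0$ if $q$ cannot be reached. The \emph{lifetime}
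\begin{equation}
T(z)=\sup_q\tau(z)
\end{equation}
is the longest time that any observer at $z$ can remain in $\M$.

We use the following standard facts \cite{BEE,TG,McCann}. The function $\tau$ is continuous, does not increase along future causal curves, and is locally Lipschitz on $I^-(q)$. It is smooth there away from a cut locus of measure zero, and $\nabla\tau$ is the future-directed unit tangent of the longest geodesic to $q$. Label these geodesics by their unit direction $\xi$ at $q$, and write the volume element as $J\,d\tau\,d\xi$. Raychaudhuri's equation implies that
\begin{equation}
\label{Bishop}
J/\tau^3\ \text{is nonincreasing in }\tau,\qquad J\le\tau^3.
\end{equation}
Now integrate by parts along each geodesic and discard the nonpositive boundary term at its cut point. This gives the weak d'Alembert comparison (cf.\ \cite{BGMOS})
\begin{equation}
\label{comp}
\int\nabla\phi\cdot\nabla\tau\;d\vol\le3\int\frac{\phi}{\tau}\;d\vol
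\end{equation}
for every Lipschitz $\phi\ge0$ with compact support in $I^-(q)$.

\section{Results and discussion}We first state the three results and then derive them in turn.

\lab{Theorem 1}\emph{Assume (A) and (C). For all large $v$ and all $p\in S_{u_1,v}$,}
\begin{equation}
T(p)\le Ce^{-cv}.
\end{equation}

\lab{Theorem 2}\emph{Assume (A)--(C). Fix an angle $\tilde x$ and let $r_\infty(u)=\lim_{v\to\infty}r(u,v,\tilde x)$. Then $r_\infty$ is nonincreasing. If it is constant, the variation of $\gamma_{ab}$ and $\Psi$ over any compact range of $u$ tends to zero as $v\to\infty$. Otherwise we say that there is a shock at $\tilde x$, and the following hold for large $v$.}

\emph{(i) At each $u$ where $r_\infty$ has already fallen, $r'\asymp e^{\kappa v}$. On a fixed compact range of $u$, with $e_i$ an orthonormal frame on the spheres,}
\begin{equation}
\label{tidal}
\max|R(e_i,\partial_\lambda,e_j,\partial_\lambda)|\ge c\,e^{2\kappa v}.
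\end{equation}

\emph{(ii) For each fixed $u<u_f$, the point $p=(u,v,\tilde x)$ has}
\begin{equation}
\label{sharp}
T(p)\asymp e^{-\kappa v/2},\qquad\vol\,J^+(p)\asymp e^{-2\kappa v}.
\end{equation}
\emph{If there is a shock at every angle, then (\ref{sharp}) is uniform in angle and $\vol\,J^+(S_{u,v})\asymp e^{-\kappa v}$.}

\lab{Theorem 3}\emph{For every $0<|a|<M$ and every pulse (\ref{pulse}), the solution satisfies (A)--(C) with $u_1=u_0$ and some $u_f>u_0$. It has a shock at every angle.}

\smallskip
The alternative in Theorem 2 parallels Van de Moortel's distinction between static and dynamical Cauchy horizons in spherical symmetry \cite{VdM}.

\lab{Proof of Theorem 1}Let $\T(v)$ be the supremum of $T$ on $S_{u_1,v}$. It is nonincreasing, since later spheres lie in the causal future of earlier ones. Along a causal curve in $\D$, the element of proper time is at most $(2N\,du\,dv)^{1/2}$. For $u\le u_1$ we have $N\le Ce^{-\kappa y}$. By the Cauchy--Schwarz inequality, a curve starting at $z$ therefore spends at most $Ce^{-\kappa y(z)/2}$ in the region $u\le u_1$. By (C), a curve ending at $q$ can leave this region only through $u=u_1$. Hence
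\begin{equation}
\label{apriori}
\tau(z)\le\T(v(z))+Ce^{-\kappa y(z)/2}.
\end{equation}

\emph{Step 1: $\T$ is finite at late times.} Fix $q$ and a large $v_0$. Let $\Sigma_{\rm in}$ be the surface $y=y_1$, $v>v_0$. We choose $y_1\in[y_0+1,y_0+2]$ so that the cut locus has measure zero in $\Sigma_{\rm in}$. Let $\Sigma_{\rm out}$ be the surface $u=u_1$, $v>v_0$, and let $L$ bound the proper time spent between the two.

Put $P=-\partial_u\tau\ge0$ and $Q=-D_+\tau\ge0$. Then
\begin{gather}
\nabla\tau=(Q\,\partial_u+PD_+)/N+\gamma^{ab}\partial_a\tau\,\partial_b,\nonumber\\
\label{eik}
\gamma^{ab}\partial_a\tau\,\partial_b\tau\le2PQ/N.
\end{gather}
The flux $J\,d\xi$ of this vector field is $r^2(P+Q)\,dv\,d^2x$ on $\Sigma_{\rm in}$ and $r^2Q\,dv\,d^2x$ on $\Sigma_{\rm out}$.

Let $b\ge L$. A geodesic that crosses $\Sigma_{\rm in}$ with $\tau>b+L$ later crosses $\Sigma_{\rm out}$ with $\tau>b$. By (\ref{Bishop}), $J/\tau^3$ is no smaller at the second crossing. Define $G_b(\tau)=\int_b^{\max(\tau,b)}s^{-3}ds$ and denote its derivative by a dot. Then
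\begin{equation}
\label{count}
\int_{\Sigma_{\rm in}}\!\dot G_{b+L}(\tau)(P+Q)\,r^2\le\int_{\Sigma_{\rm out}}\!\dot G_b(\tau)\,Q\,r^2.
\end{equation}

Consider the left side. The field $Y=\bar D_+-\partial_u$ is tangent to $\Sigma_{\rm in}$, has $Yv=1$, and preserves $\bar r^2dv\,d^2x$. Since $N\ge c$ there, (A) and (\ref{eik}) give $|Y\tau|\le(1+C\epsilon)(P+Q)$. By (C), $\tau=0$ at large $v$. Integrating along $Y$ shows that the left side is at least
\begin{equation}
(1-C\epsilon)\int_SG_{b+L}(\tau)\,\bar r^2d^2x,
\end{equation}
where $S$ is the sphere $y=y_1$, $v=v_0$.

Now consider the right side. The expansion of the outgoing rays of $u=u_1$ is nonincreasing, hence bounded above. Their remaining affine length is $\int N\,dv\le Ce^{-\kappa v_0}$. Their area element therefore grows by a factor of at most $1+Ce^{-\kappa v_0}$. Integrating along them bounds the right side by
\begin{equation}
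(1+Ce^{-\kappa v_0})\int_{S_{u_1,v_0}}G_b(\tau)\,r^2d^2x.
\end{equation}

The spheres $S$ and $S_{u_1,v_0}$ are joined by infalling rays, along which $\tau$ does not increase. Along each ray $r^2$ ends below $(\nu+C\epsilon)\bar r^2|_S$, where $\nu<1$ is a Kerr constant. Also $G_b\le G_{b+L}+Lb^{-3}$. For small $\epsilon$ and large $v_0$, (\ref{count}) therefore yields
\begin{equation}
\label{cubic}
\int_SG_{b+L}(\tau)\,\bar r^2d^2x\le Cb^{-3}.
\end{equation}
By compactness, the past of any $p\in S_{u_1,v_0+1}$ covers a part of $S$ of area at least $c$. If $\tau(p)\ge4b$, the left side of (\ref{cubic}) is at least $cb^{-2}$, so $b\le C$. No constant depends on $q$, and so $\T(v_0+1)\le C$.

\emph{Step 2: $\T$ decays.} We find $\alpha,\Lambda>0$ such that, for $v_*\ge v_0+1$,
\begin{equation}
\label{iterate}
\T(v_*+\Lambda)\le\max\{(1-\tfrac\alpha4)\T(v_*),\,Ce^{-\kappa v_*/2}\}.
\end{equation}
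Iterating this inequality proves the theorem. Fix $q$ and $p\in S_{u_1,v_*+\Lambda}$ with $\tau(p)>0$, and set
\begin{equation}
t=\alpha\T(v_*),\qquad k=[\tau-\T(v_*)]/t.
\end{equation}
We may assume $t\ge Ce^{-\kappa v_*/2}$, since otherwise (\ref{iterate}) is immediate.

We magnify a region of size $t$. With $n$ evaluated at the angle of $p$, define
\begin{equation}
U=-\frac{n\,e^{-\kappa(u+v_*)}}{2\kappa^2t^2},\qquad W=-2e^{-\kappa(v-v_*)}.
\end{equation}
Then $ne^{-\kappa y}=\kappa^2t^2UW$. For $v\ge v_*$ and $u\le u_1$, (\ref{apriori}) becomes
\begin{equation}
\label{kbound}
k\le C_0\sqrt{UW},
\end{equation}
where $C_0\ge1$ depends only on $a$ and $y_0$. We choose $\omega=(20C_0)^{-2}$ and $\Lambda=\kappa^{-1}\log(2/\omega)$, so that $W(p)=-\omega$. The lower bound on $t$ places the range $-2\le U,W\le-\omega$ inside $u\le u_1$.

In this range, transport the angles along the outgoing rays of $U=-\omega$, starting from $v=v(p)$. By (A), this change of angles is $C^1$-close to a rigid rotation. The new shift vanishes on $U=-\omega$, so it is $O(t^2)$ by the bound on $\partial_uF$. Let $X$ be normal coordinates about the angle of $p$, divided by $t$. On the window $-2\le U,W\le-\omega$, $|X|\le3$, the components of $g/t^2$ then differ from those of
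\begin{equation}
g_0=-2\,dU\,dW+|dX|^2
\end{equation}
by an amount that tends to zero with $\epsilon$ and $t$. By Step 1, $t\le C\alpha$.

Let $\varrho\ge0$ be a smooth bump of unit integral concentrated near $(U,W,X)=(-1,-1,0)$. Let $\phi$ be the retarded solution of $-\Box_0\phi=\varrho$. In four dimensions $\phi\ge0$. Below, $o(1)$ denotes an error that can be made arbitrarily small, uniformly in $p$, $q$ and $v_*$, by first concentrating $\varrho$ and then reducing $\alpha$ and $\epsilon$.

Put $f=(k-\frac1{10})_+^2$. By (\ref{kbound}), $f$ vanishes unless $UW>4\omega$. Its support therefore meets that of $\phi$ within a fixed compact subset of the interior of the window. Apply (\ref{comp}), for the metric $g/t^2$, to the test function $2\phi\,(k-\frac1{10})_+$. On its support $k\le2C_0$ and $\tau/t\ge1/\alpha$. Since $\nabla k\cdot\nabla k=-1$, we obtain
\begin{equation}
\label{green}
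\int\nabla\phi\cdot\nabla f\,d\vol\le(2+12C_0\alpha)\int_{k>1/10}\!\phi\,d\vol.
\end{equation}
The function $f$ is bounded and is monotone along four independent constant timelike directions. Hence $\int|\partial f|\le C$ on the compact set, and we may replace $g/t^2$ by $g_0$ in (\ref{green}) at the cost of $o(1)$.

The left side then equals $\int\varrho f$. On the right we enlarge the domain to the quadrant $U,W<0$. The indicator function of this quadrant is $-\Box_0$ of the function that equals $UW/2$ inside it and vanishes outside. The integral of $\phi$ over the quadrant is therefore $\int\varrho\,UW/2=\frac12+o(1)$. We conclude that $\int\varrho f\le1+o(1)$, so $k(z)\le\frac{11}{10}+o(1)$ at some $z$ in the support of $\varrho$.

The point $(-\omega,-\omega,0)$ lies on the infalling ray that ends at $p$. Its distance from $z$ is at least $t[\sqrt2(1-\omega)-o(1)]$. The reverse triangle inequality gives
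\begin{equation}
k(p)\le\tfrac{11}{10}-\sqrt2(1-\omega)+o(1)\le-\tfrac14.
\end{equation}
Thus $\tau(p)\le(1-\frac\alpha4)\T(v_*)$, which proves (\ref{iterate}). $\square$

\lab{Proof of Theorem 2}We use the coordinates of (B) and drop the tildes. The metric keeps the form (\ref{metric}) with $v$ replaced by $V$, and $N$ now stands for the old $Ne^{\kappa v}$.

\emph{Step 1: the shock.} On each infalling ray, $U=\int_{u_1}^uN\,du$ is an affine parameter, and $\partial_\lambda=-e^{\kappa v}\partial_U$. Raychaudhuri's equation reads
\begin{equation}
\label{Ray}
2\,\partial_U^2r=-r\,[\sigma_{ab}\sigma^{ab}+8\pi(\partial_U\Psi)^2],
\end{equation}
where $\sigma_{ab}$ is the shear. Thus $r$ is concave in $U$, and by (B) so is $r_\infty$. By (A), on $V=0$ we have $U\to-\infty$ as $u\to-\infty$, while $r_\infty$ stays bounded. A positive concave function on such a half-line is nonincreasing.

If $r_\infty$ is constant, concavity forces $\partial_Ur\to0$ locally uniformly as $V\to0$. Integrating (\ref{Ray}) shows that $\sigma_{ab}$ and $\partial_U\Psi$ tend to zero in $L^2$ on compact intervals. The variation of $\gamma_{ab}$ and $\Psi$ therefore tends to zero.

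Suppose instead that $r_\infty(U_-)>r_\infty(U)$ for some $U_-<U$. By concavity, $\partial_Ur$ at $U$ lies below the slope of the chord from $U_-$ and above the slope of any chord to a later point. Both slopes converge as $V\to0$, the first to a negative limit. Hence $r'\asymp e^{\kappa v}$.

For (\ref{tidal}), express the Jacobi fields $\partial_a$ in a parallel orthonormal screen frame. The resulting matrix $Z$ obeys $Z^{\rm T}Z=\gamma$ and $\partial_U^2Z=-\mathcal RZ$, with $\mathcal R_{ij}=R(e_i,\partial_U,e_j,\partial_U)$. If (\ref{tidal}) failed on every compact range, there would be a sequence $V\to0$ along which $\mathcal R\to0$ locally uniformly. Since $Z$ is locally bounded, a subsequence would converge to a linear function of $U$. Then $r_\infty^2=|\det Z|$ would be a polynomial that is bounded on a half-line. It would be constant, contrary to assumption.

\emph{Step 2: the lifetime.} Given $u$, monotonicity lets us choose $u_a<u$ and $u_b>u_a$ with $r_\infty(u_a)>r_\infty(u_b)$. We work on a compact range of $u$ containing these values in its interior, and in a disc $|x|\le2\rho$ centered on the given angle.

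Replacing $u$ by $u-KV$, with $K$ large, makes $\partial_V$ uniformly timelike. It preserves
\begin{equation}
\label{inverse}
g^{VV}=g^{Va}=0,\quad g^{uV}=-1/N,\quad\sqrt{-g}=Nr^2,
\end{equation}
and all other components remain bounded. Since $g_{uu}=g_{ua}=0$, there is a constant $K'$ such that a displacement is future causal whenever
\begin{equation}
\label{cone}
\Delta u\ge0,\quad\Delta V\ge0,\quad K'|\Delta x|^2\le\Delta u\,\Delta V.
\end{equation}

Let $V(p)=-\delta/2$, so that $\delta\asymp e^{-\kappa v}$. The natural scales are $\Delta u\sim1$, $\Delta V\sim\delta$ and $\Delta x\sim\sqrt\delta$, as in Penrose's plane wave limit \cite{Pen}. A straight segment from $p$ to $V=0$ with fixed $\Delta u>0$ has length at least $c\sqrt\delta$. By (\ref{cone}), $J^+(p)$ contains a box of volume $c\delta^2$. These are the lower bounds in (\ref{sharp}).

For the upper bounds, take $s$ and $\rho$ small, with $u_a+5s<\min(u,u_b)$. By continuity there are constants $\mathcal A_a>\mathcal A_b$ such that, near $V=0$,
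\begin{equation}
r^2\ge\mathcal A_a\ \text{on }[u_a,u_a{+}s],\quad r^2\le\mathcal A_b\ \text{on }[u_b{-}s,u_b].
\end{equation}
We allow any $p$ in our range with $u(p)\ge u_a+2s$ and $|x(p)|\le\rho$, and we fix any $q$.

Choose a smooth function $0\le\psi\le1$ that is supported in $[\sqrt\delta,2]$, equals $1$ on $[2\sqrt\delta,1]$, and has $\dot\psi\le2/\sqrt\delta$. Set $f=\int_0^\tau\psi$. Then
\begin{equation}
\label{fbound}
\min(\tau,1)-2\sqrt\delta\le f\le2,
\end{equation}
and $f$ vanishes near $V=0$ by (C). Since $f$ does not increase along causal curves, (\ref{cone}) gives
\begin{gather}
P\equiv-\partial_uf\ge0,\qquad Q\equiv-\partial_Vf\ge0,\nonumber\\
|\partial_xf|\le CE,\qquad E\equiv P/\sqrt\delta+\sqrt\delta\,Q.
\end{gather}

We use three cutoffs. The function $\zeta(u)$ is supported in $[u_a,u_b]$. It rises linearly to $1$ on $[u_a,u_a+s]$ and falls linearly to $0$ on $[u_b-s,u_b]$. The function $\chi(V)\in[0,1]$ is nondecreasing and vanishes for $V\le-\delta$. Finally,
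\begin{equation}
w(x)=\big(e^{-|x-x(p)|/\ell}-e^{-\rho/\ell}\big)_+,\qquad\ell=R\sqrt\delta,
\end{equation}
with $R$ a large constant. Put $\eta=\zeta\chi w$. By (C), $\phi=\eta\,\psi(\tau)$ is admissible in (\ref{comp}), which gives
\begin{equation}
\int\nabla\eta\cdot\nabla f\,d\vol\le\int\eta\Big(\dot\psi+\frac{3\psi}\tau\Big)d\vol\le C\sqrt\delta\int w\,d^2x.
\end{equation}
By (\ref{inverse}), the integrand on the left, including $\sqrt{-g}$, is
\begin{equation}
r^2(Q\,\partial_u\eta+P\,\partial_V\eta)+O\big((|\partial_u\eta|+|\partial_x\eta|)E\big).
\end{equation}
We drop the nonnegative term $r^2P\,\partial_V\eta$ and let $\chi$ increase to the indicator function of $V>-\delta$. The remaining terms can be expressed through
\begin{equation}
m(x)=\frac1s\int_{u_a}^{u_a+s}f(u,-\delta,x)\,du.
\end{equation}
Indeed, $\int Q\,dV=f(u,-\delta,x)$, and $f$ is nonincreasing in both $u$ and $V$. At each $x$ it follows that
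\begin{align}
\int r^2Q\,\partial_u\zeta\;du\,dV&\ge(\mathcal A_a-\mathcal A_b)\,m,\nonumber\\
\int|\partial_u\zeta|\,E\;du\,dV&\le C\sqrt\delta,\\
\int\zeta E\;du\,dV&\le C\sqrt\delta\,m.\nonumber
\end{align}
The second line uses $f\le2$. The third uses $\int\zeta P\,du=\int f\,\partial_u\zeta\,du\le m$. Altogether,
\begin{equation}
(\mathcal A_a-\mathcal A_b)\int wm\le C\sqrt\delta\int\big(|\partial_xw|\,m+w\big),
\end{equation}
where the integrals are over $x$ and $C$ is independent of $R$.

On the support of $w$ we have $|\partial_xw|\le(w+e^{-\rho/\ell})/\ell$. We fix $R$ so large that the resulting multiple of $\int wm$ is absorbed on the left. Since $\int w\le2\pi\ell^2$, for small $\delta$ we find
\begin{equation}
\int wm\,d^2x\le C\delta^{3/2}.
\end{equation}
By (\ref{cone}), the points $(u,-\delta,x)$ with $u_a\le u\le u_a+s$ and $|x-x(p)|\le c\sqrt\delta$ lie in the past of $p$. On this disc $m\ge f(p)$ and $w\ge c$. Hence $f(p)\le C\sqrt\delta$, and (\ref{fbound}) gives $\tau(p)\le C\sqrt\delta$ for small $\delta$. The constant is independent of $q$, so $T(p)\le C\sqrt\delta$.

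\emph{Step 3: the volume.} Let $B\subset I^-(p)$ be the box
\begin{gather}
s\le u(p)-u\le2s,\qquad-\delta\le V\le-\tfrac34\delta,\nonumber\\
|x-x(p)|\le c\sqrt\delta.
\end{gather}
Step 2 applies throughout $B$. For each $q\in J^+(p)$ we thus have $0<\tau\le C\sqrt\delta$ on $B$. Since $\tau$ is monotone in $u$ and $V$, the mean over $B$ of
\begin{equation}
|\partial_u\tau|/\sqrt\delta+\sqrt\delta\,|\partial_V\tau|
\end{equation}
is at most $C$. Up to bounded factors, this quantity is the Lorentz factor of $\nabla\tau$ relative to the timelike direction $\partial_u+\delta\,\partial_V$. Therefore, for $z$ in at least half of the volume of $B$, the longest geodesic from $z$ to $q$ starts with Lorentz factor at most $C$.

Now fix $z$ instead. Such geodesics start in a set of directions of bounded measure and have length at most $C\sqrt\delta$. By the time reverse of (\ref{Bishop}), their endpoints fill a volume of at most $C\delta^2$. Counting pairs $(z,q)$ in both orders gives
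\begin{equation}
\tfrac12\,\vol\,B\cdot\vol\,J^+(p)\le\vol\,B\cdot C\delta^2,
\end{equation}
which completes (\ref{sharp}).

All of these estimates are locally uniform in angle. If every angle has a shock, compactness makes them uniform on the sphere. By (\ref{cone}), $S_{u,v}$ is covered by the futures of $C/\delta$ points on a sphere with smaller $u$ and comparable $V$. Hence $\vol\,J^+(S_{u,v})\le C\delta$. The part of this set inside $\D$ already has volume at least $c\delta$. $\square$

\lab{Proof of Theorem 3}In Kerr, the outgoing surface $u=u_0$ extends smoothly through $V=0$. We pose Kerr data on it and the pulse (\ref{pulse}) on $v=0$. The neighborhood theorem of Cabet, Chru\'sciel and Tagne Wafo \cite{CCW}, which extends Luk's vacuum theorem \cite{Luk} to include sources, applies to these data. It states that smooth characteristic data satisfying the constraints have a smooth development near the whole of the initial surfaces, and not only near their intersection.

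By compactness, the solution and a double null foliation therefore exist for $u_0\le u\le u_f$ and $-1/\kappa\le V\le0$, for some $u_f>u_0$. The transverse derivatives on $u=u_0$ obey transport equations with Kerr initial values, so the solution joins smoothly to Kerr. This gives (A), with $\epsilon=0$, and (B). Assumption (C) was verified above.

It remains to show that $\Psi$ varies along each generator of $V=0$. We use a progressing wave expansion \cite{Fri} on the exact metric. Let $\beta_0=\beta$ and $\beta_{j+1}(u)=\int_{u_0}^u\beta_j$. With $\mathcal L=2\nabla u\cdot\nabla+\Box u$, solve
\begin{equation}
\mathcal LA_0=0,\qquad\mathcal LA_{j+1}=-\Box A_j
\end{equation}
along the outgoing rays, taking $A_0=A$ and $A_{j+1}=0$ on $v=0$. The first equation is linear and homogeneous, so $A_0$ has no zeros on $u=u_0$, up to and including $V=0$.

Since $\nabla u$ is null, the remainder $\Phi=\Psi-\sum_{j\le m}\beta_jA_j$ obeys $\Box\Phi=-\beta_m\Box A_m$. It vanishes on $v=0$ and for $u\le u_0$. Apply the standard characteristic energy estimates on a slab of fixed width ending at $u$. They bound $|\Phi|$ by a $C^l$ norm of the source on that slab, with $l$ independent of $m$ and a constant independent of $u$. Take $m=l+1$. Monotonicity of $\beta$ gives $\beta_j\le C(u-u_0)\beta$ for $1\le j\le m$. Hence
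\begin{equation}
\Psi=\beta(u)\,[A_0+O(u-u_0)]
\end{equation}
uniformly up to $V=0$. On every generator, $\Psi$ vanishes at $u_0$ and is nonzero just beyond it. By Theorem 2 there is a shock at every angle. $\square$

\smallskip
The solutions of Theorem 3 are smooth in $V$ at $V=0$. A Taylor expansion in $V$ therefore justifies the shock profile of \cite{CCN} in the leading layer of the pulse, with corrections in powers of $e^{-\kappa v}$. That layer alone fixes the lifetime, however violently the rest of the pulse behaves.

These results settle how long a late observer can survive. Up to $u=u_1$ the metric along the worldline is close to Kerr. From then on at most $Ce^{-cv}$ of proper time remains, for any choice of acceleration. In particular, no long-lived region or expanding universe can lie to the observer's future inside $\M$. Behind a shock, however weak, the best attainable lifetime is of order $e^{-\kappa v/2}$, and it is attained by steering toward the Cauchy horizon. This is the exponent that a Kruskal diagram suggests. The content of Theorem 2 is that no route through the deep interior does better.

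Several questions remain open. The theorems show that the globally hyperbolic spacetime ends, but they do not say where its boundary is a curvature singularity. The exponent $c$ in Theorem 1 is not optimized. Free fall is expected to end after the shorter time $e^{-\kappa v}$ \cite{MO,CCN}, which our method does not prove. Finally, linear theory indicates that a generic Price tail scatters into outgoing radiation at $v=\infty$ \cite{MO,G25}, and so produces a shock. We have not proved this for the nonlinear vacuum solutions of \cite{DL}. For those solutions Theorem 1 holds unconditionally, while the exact rates hold at the angles where outgoing radiation is present.

\end{document}
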